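\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{Local Gorenstein duality for cochains via the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
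Pol and Williamson proved local Gorenstein duality for $C^*(BG;R)$ when $\pi_*R$ is even, noetherian and of finite global dimension, and $G$ is a compact Lie group with $R$-orientable adjoint representation. We give a short proof of their theorem, including the formula for the shifts. One induction along the unitary groups, using the Gysin sequence and Nakayama's lemma, reduces the topological part to classical Atiyah duality. No equivariant stable homotopy theory is needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The mod $p$ cohomology ring of a finite group need not be Gorenstein, but the ring spectrum of cochains which computes it always has the duality of a Gorenstein ring~\cite{DGI, BG}. Pol-Williamson~\cite{PW} showed that this persists for coefficients such as complex $K$-theory and the Lubin-Tate theories. The purpose of this paper is to deduce their theorem directly from classical facts about vector bundles and manifolds.

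\subsection*{Local Gorenstein duality}
Let $S$ be a graded Gorenstein ring and $\p$ a prime ideal. The local cohomology $H^*_\p(S_\p)$ is concentrated in cohomological degree $\dim S_\p$, where it is a shift $\Sigma^{\nu(\p)}I_\p$ of the injective hull of $S/\p$. We call $\nu$ the \emph{Gorenstein shift function} of $S$.

Local cohomology, localization and injective hulls all have counterparts over a commutative noetherian ring spectrum $B$, recalled in Section~\ref{sec:spectra}. Following~\cite{BHV, PW}, we say that $B$ has \emph{local Gorenstein duality with shift function $\sigma$} if there is an equivalence of $B$-modules
\[
\Gamma_\q B_\q \simeq \Sigma^{\sigma(\q)}\I_\q
\]
for every prime ideal $\q$ of $\pi_*B$.

\subsection*{Cochain spectra}
Write $C^*(BG;R)=\Hom(BG_+,R)$, and let $LG$ be the adjoint representation of $G$. The following is the main theorem of~\cite{PW}, which we prove as Theorem~\ref{thm:main}.

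\begin{thm*}[{Pol-Williamson~\cite[Theorem 7.6]{PW}}]
Suppose that $R$ is a commutative ring spectrum whose homotopy ring is even, noetherian and of finite global dimension, and that $G$ is a compact Lie group for which $LG$ is $R$-orientable. Then $C^*(BG;R)$ is noetherian and has local Gorenstein duality. At a maximal ideal $\m$ of $R^*(BG)$ the shift is
\[
\sigma(\m)=\dim G+\nu(\n)-\dim (\pi_*R)_\n, \qquad \text{where } \n=\m\cap\pi_*R
\]
and $\nu$ is the Gorenstein shift function of $\pi_*R$.
\end{thm*}

The orientability hypothesis agrees with the one in~\cite{PW}, see Remark~\ref{rem:orientation}. It is vacuous when $G$ is finite.

\subsection*{The main ingredients}
As in~\cite{PW}, we embed $G$ in $U(n)$ and regard $B=C^*(BG;R)$ as an algebra over $A=C^*(BU(n);R)$. The substance of the theorem lies in two statements: $\pi_*B$ is a finitely generated $\pi_*A$-module, and $\Hom_A(B,A)$ is a shift of $B$.

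In~\cite{PW} the first is proved with a spectral sequence. The second is proved in genuine equivariant spectra, using the Wirthm\"uller isomorphism and a generation theorem for modules over the Borel spectrum of $R$. That theorem in turn rests on Greenlees' argument for tori~\cite{Greenlees}, a double coset formula, and the unipotence results of Mathew-Naumann-Noel~\cite{MNN}.

We obtain both statements from one induction. Keep the closed manifold $F=U(n)/G$ fixed, and let the group acting on it run through
\[
1=U(0)\subset U(1)\subset\cdots\subset U(n).
\]
For the trivial group, finiteness holds because $F$ is compact, and duality is Atiyah duality. By the Gysin sequence, passing from $U(k)$ to $U(k-1)$ reduces Borel cochains modulo the Chern class $c_k$. Nakayama's lemma therefore lifts both properties from $U(k-1)$ to $U(k)$. At $k=n$ the Borel construction on $F$ is $BG$, and we have the two statements. A calculation with injective modules then finishes the proof.

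From topology we use the Thom isomorphism, non-equivariant Atiyah duality, the cohomology of $BU(n)$, and the fact that $U(n)/G$ embeds in a representation. From algebra we use the standard theory of regular local rings. No result of~\cite{PW, BHV, Greenlees, MNN} is assumed.

\subsection*{Relation to other work}
The theorem, the plan of ascending from $BU(n)$ with these coefficients, and the parity argument behind Lemma~\ref{lem:orient} are due to Pol-Williamson. We know of no other proof in this generality. Proposition~\ref{prop:ascent} is a variant of the ascent theorem of Barthel-Heard-Valenzuela~\cite[4.27]{BHV}, which we prove directly on homotopy groups.

Over a field, the idea of deriving duality for $BG$ from Poincar\'e duality for a homogeneous space appears in Dwyer-Greenlees-Iyengar~\cite[\S 10]{DGI}. Duality at all primes is then due to Benson-Greenlees~\cite{BG}, and was extended to other fibrations by Barthel-Castellana-Heard-Valenzuela~\cite{BCHV}. With real coefficients, Theorem~\ref{thm:induction}(b) is a form of equivariant Poincar\'e duality, see~\cite{Arabia}.

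The tools in our induction are also familiar. The Gysin sequence relating $U(k)$ and $U(k-1)$ gives the classical calculation of $H^*(BU(n))$~\cite[\S 14]{MS}. Iterating Lemma~\ref{lem:gysin}(a) gives an Eilenberg-Moore equivalence of the kind studied in~\cite[\S 7]{MNN}. For the circle group, Li-Zhang~\cite[Lemma 2.8]{LZ} prove a finiteness statement like Theorem~\ref{thm:induction}(a) by reducing modulo $c_1$. Our contribution is the observation that this one induction supplies both the finiteness and the duality which the theorem requires.

\subsection*{Conventions}
Commutative ring spectra are $\mathbb{E}_\infty$-rings, and are called noetherian when their homotopy ring is. We abbreviate $\pi_*A$ to $A_*$. Gradings are homological, with $(\Sigma^iM)_j=M_{j-i}$. All algebra is graded: elements and ideals are homogeneous, and localizations, injective hulls, $\Hom$ and dimensions are taken in the graded sense. The graded residue field at a prime $\p$ is $\kappa(\p)$. Subgroups are closed, representations are real and finite dimensional, and pointed spaces are well-pointed.

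\section{Local Gorenstein duality in algebra}
This section collects the commutative algebra which determines the shifts. We call a graded ring \emph{regular} if it is even, noetherian and of finite global dimension. We use the graded forms of the following classical facts, see~\cite[\S\S 1.5, 2.2, 3.5, 3.6]{BH}.

\begin{thm}\label{thm:regular}
Let $S$ be an even noetherian graded ring.
\begin{itemize}
\item[(a)] If $S$ is regular and $\p$ is prime, then $\p S_\p$ is generated by a regular sequence $x_1,\ldots,x_h$, where $h=\dim S_\p$. Conversely, $S$ is regular if such sequences exist at all maximal ideals and have bounded length.
\item[(b)] Given such a sequence, $H^h_\p(S_\p)=S_\p/(x_1^\infty,\ldots,x_h^\infty)$ is the injective hull of the shifted copy of $\kappa(\p)$ generated by $1/(x_1\cdots x_h)$.
\end{itemize}
\end{thm}

Thus a regular ring has Gorenstein shift function $\nu(\p)=-\sum_i|x_i|$. We put
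\begin{equation}\label{eq:s}
s(\p)=\nu(\p)-\dim S_\p=-\sum_{i=1}^h(|x_i|+1).
\end{equation}
The integer $\nu(\p)$ is determined only up to the degree of a unit of $S_\p$. Such units act invertibly on all $\p$-local modules, so the choice never matters below.

\begin{lem}\label{lem:series}
Let $S$ be regular, and let $P=S\llbracket c_1,\ldots,c_n\rrbracket$ be the graded power series ring with $|c_i|=-2i$. Then $P$ is regular. Each maximal ideal of $P$ has the form $\p=(\n,c_1,\ldots,c_n)$ with $\n$ maximal in $S$, and $s(\p)=s(\n)+n^2$.
\end{lem}
\begin{proof}
The ring $P$ is the degreewise completion of the noetherian ring $S[c_1,\ldots,c_n]$ at $(c_1,\ldots,c_n)$, and so is noetherian. If $y\in(c_1,\ldots,c_n)$ has degree zero, the geometric series inverts $1-y$. Hence each maximal ideal $\p$ contains the $c_i$, and has the stated form. The sequence $c_1,\ldots,c_n$ is regular in $P_\p$ with quotient $S_\n$. Following it by a regular sequence generating $\n S_\n$ gives a regular sequence generating $\p P_\p$, of length bounded independently of $\p$. So $P$ is regular, and $s(\p)=s(\n)+\sum_{i=1}^n(2i-1)=s(\n)+n^2$.
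\end{proof}

\section{Local Gorenstein duality for ring spectra}\label{sec:spectra}
We now recall the constructions which enter the definition of local Gorenstein duality, and prove the form of ascent that we need.

\subsection{Local cohomology and injectives}
Let $A$ be a commutative noetherian ring spectrum and $M$ an $A$-module. For an ideal $\mathfrak a=(x_1,\ldots,x_r)$ of $A_*$, set
\[
\Gamma_{\mathfrak a}M=M\otimes_A\bigotimes_{i=1}^r\mathrm{fib}(A\to A[1/x_i]).
\]
This depends only on the radical of $\mathfrak a$~\cite{GM}. For a prime $\p$, the localization $M_\p=M\otimes_AA_\p$ has homotopy $(\pi_*M)_\p$. The module $\I_\p$ is defined to represent the functor $M\mapsto\Hom_{A_*}(\pi_*M,I_\p)$. In particular, any isomorphism $\pi_*M\cong I_\p$ is realized by an equivalence $M\simeq\I_\p$.

We will also use the universal coefficient theorem~\cite[IV.4.1]{EKMM} in its simplest form: the natural map
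\begin{equation}\label{eq:uct}
\pi_*\Hom_A(M,M')\longrightarrow\Hom_{A_*}(\pi_*M,\pi_*M')
\end{equation}
is an isomorphism if $\pi_*M$ is projective or $\pi_*M'$ is injective.

\subsection{Ascent}
\begin{prop}\label{prop:ascent}
Let $A\to B$ be a map of commutative ring spectra such that $A_*$ is regular and $B_*$ is a finitely generated $A_*$-module. Put $\omega=\Hom_A(B,A)$. For every prime $\q$ of $B_*$, with preimage $\p$ in $A_*$, there is an equivalence of $B$-modules
\[
\Gamma_\q\,\omega_\q\simeq\Sigma^{s(\p)}\I_\q.
\]
\end{prop}
\begin{proof}
First, every $A$-module $M$ with finitely generated homotopy is compact. Indeed, choose a map from a finite free module to $M$ which is surjective on homotopy. If $\pi_*M$ is projective, the map splits by~\eqref{eq:uct}. Otherwise the homotopy of its fibre is finitely generated of smaller projective dimension, and we conclude by induction. In particular $B$ is a compact $A$-module.

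Let $J=\Gamma_\p A_\p$. If $x$ acts injectively on $\pi_*M$, then $\pi_*\Gamma_{(x)}M=\Sigma^{-1}(\pi_*M)/x^\infty$. Applying this successively to a regular sequence generating $\p(A_*)_\p$, we get $\pi_*J\cong\Sigma^{s(\p)}I_\p$ by Theorem~\ref{thm:regular}(b). Compactness of $B$ and~\eqref{eq:uct} now give isomorphisms of $B_*$-modules
\begin{equation}\label{eq:H}
\pi_*(\omega\otimes_AJ)\cong\pi_*\Hom_A(B,J)\cong\Sigma^{s(\p)}H,
\qquad\text{where } H=\Hom_{A_*}(B_*,I_\p).
\end{equation}

We localize both ends of~\eqref{eq:H} at $\q$. For $j\geq1$ the ring $(B_*/\p^jB_*)_\p$ has finite length over $(A_*)_\p$. It is therefore artinian, and is the product of its localizations at the finitely many primes over $\p$. In particular, the ideals of $(B_*)_\q$ generated by $\p$ and by $\q$ have the same radical, so
\[
(\omega\otimes_AJ)_\q\simeq\Gamma_{\p B_*}\omega_\q\simeq\Gamma_\q\,\omega_\q.
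\]

It remains to show that $H_\q\cong I_\q$. The $B_*$-module $H$ is injective, being coinduced from an injective module. It is $\p$-local, and each of its elements is killed by a power of $\p$ because $B_*$ is finitely generated. So $H$ is a union of modules over the artinian rings above, and is the direct sum of its localizations at the primes over $\p$. Thus $H_\q$ is injective, and each of its elements is killed by a power of $\q$. It is therefore the injective hull of the submodule killed by $\q$, which is
\[
\Hom_{A_*}(B_*/\q,I_\p)=\Hom_{\kappa(\p)}(\kappa(\q),\kappa(\p)).
\]
This has rank one over $\kappa(\q)$, by counting ranks over $\kappa(\p)$. A $\kappa(\p)$-linear retraction of $\kappa(\p)\subseteq\kappa(\q)$ is a nonzero element of degree zero. Hence the submodule is isomorphic to $\kappa(\q)$ without a shift, and $H_\q\cong I_\q$.
\end{proof}

\section{Borel cochains}
This section contains the tools for the inductive step. From now on $R$ is a commutative ring spectrum with $R_*$ regular. Since $R_*$ is even, $R$ has a complex orientation, and
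\begin{equation}\label{eq:chern}
\pi_*C^*(BU(k);R)=R_*\llbracket c_1,\ldots,c_k\rrbracket,\qquad |c_i|=-2i,
\end{equation}
where $c_k$ is the Euler class of the standard representation $\mathbb C^k$~\cite[Part II, \S 4]{Adams}.

Fix $U=U(n)$ and $E=EU$. For a subgroup $K\leq U$ and a pointed $K$-space $Y$, put
\[
C_K(Y)=\Hom(E_+\wedge_KY,R).
\]
This is a module over $C_K(S^0)=C^*(BK;R)$. The functor $C_K$ takes homotopy colimits to homotopy limits. The cup product gives natural maps
\begin{equation}\label{eq:product}
C_K(Z)\otimes_{C_K(S^0)}C_K(Y)\longrightarrow C_K(Z\wedge Y),
\end{equation}
compatible with restriction to subgroups. For $0\leq k\leq n$ we abbreviate
\[
C_k=C_{U(k)}\qquad\text{and}\qquad A_k=C_k(S^0)=C^*(BU(k);R).
\]

\subsection{Orientability}
\begin{defn}
A $K$-representation $V$ of dimension $v$ is \emph{$R$-orientable} if it has a Thom class, that is, an element $u\in\pi_{-v}C_K(S^V)$ which restricts to an $R_*$-module generator of $\widetilde R^*(S^V)$.
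\end{defn}

The Thom isomorphism theorem~\cite[\S V.1]{Rudyak} says that multiplication by $u$ is then an equivalence of $C^*(BK;R)$-modules
\begin{equation}\label{eq:thom}
\Sigma^{-v}C_K(Y)\xrightarrow{\ \simeq\ }C_K(S^V\wedge Y)
\end{equation}
for every $Y$. A Thom class for $K$ restricts to a Thom class for any subgroup.

\begin{rem}\label{rem:orientation}
In~\cite[Definition 5.8]{PW}, an orientation amounts to an equivalence of modules $b_KR\wedge S^V\simeq\Sigma^vb_KR$ over the $K$-spectrum $b_KR=\Hom(E_+,R)$. This is the same condition. By adjunction, a module map $b_KR\wedge S^V\to\Sigma^vb_KR$ is a class $u\in\pi_{-v}C_K(S^V)$. Both modules are cofree, so the map is an equivalence exactly when it is one non-equivariantly, that is, when $u$ is a Thom class.
\end{rem}

\begin{lem}\label{lem:orient}
Every representation $V$ of $U$ is $R$-orientable.
\end{lem}
\begin{proof}
The space $BU(n)$ has a cell structure with one $0$-cell and no odd cells. So the Thom space of $V$ is obtained from the fibre $S^v$ by attaching cells of dimensions $v+2j$ with $j\geq1$. The obstruction to extending the unit $S^v\to\Sigma^vR$ over such a cell lies in $\pi_{2j-1}R=0$.
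\end{proof}

\subsection{Nakayama's lemma and the Gysin sequence}
Let $A$ be a commutative ring spectrum and $c\in A_*$ an element of even degree. For an $A$-module $M$, write $M/c$ for the cofibre of multiplication by $c$. We call $M$ \emph{$c$-complete} if the homotopy limit of the tower
\[
\cdots\xrightarrow{\ c\ }\Sigma^{2|c|}M\xrightarrow{\ c\ }\Sigma^{|c|}M\xrightarrow{\ c\ }M
\]
is zero. Complete modules are closed under shifts, finite sums and cofibres, and under $\Hom_A(M',-)$ for any $M'$.

\begin{lem}[Nakayama]\label{lem:nakayama}
Suppose that $A$ is noetherian and that $A$ and $M$ are $c$-complete.
\begin{itemize}
\item[(a)] If $\pi_*(M/c)$ is finitely generated over $A_*$, then so is $\pi_*M$.
\item[(b)] If $M/c\simeq0$, then $M\simeq0$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), the module $\pi_*M/c\,\pi_*M$ embeds in $\pi_*(M/c)$, so it is finitely generated. Lift generators to a map $P\to M$ from a finite free module. Its cofibre $M'$ is $c$-complete, and the submodule $Q=\mathrm{coker}(\pi_*P\to\pi_*M)$ of $\pi_*M'$ satisfies $Q=cQ$. Any $q_0\in Q$ therefore extends to a sequence $(q_i)$ with $q_i=cq_{i+1}$. This is an element of the inverse limit of the homotopy groups of the tower for $M'$, which vanishes by the Milnor sequence. Hence $Q=0$.

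In (b) all maps in the tower for $M$ are equivalences, so its limit is $M$.
\end{proof}

\begin{lem}[Gysin]\label{lem:gysin}
Let $1\leq k\leq n$ and let $Y$ be a pointed $U(k)$-space.
\begin{itemize}
\item[(a)] We have $A_{k-1}\simeq A_k/c_k$ as $A_k$-modules, and restriction induces an equivalence
\[
A_{k-1}\otimes_{A_k}C_k(Y)\xrightarrow{\ \simeq\ }C_{k-1}(Y).
\]
\item[(b)] The $A_k$-module $C_k(Y)$ is $c_k$-complete.
\end{itemize}
\end{lem}
\begin{proof}
Let $V=\mathbb C^k$ and consider the cofibre sequence
\[
S(V)_+\longrightarrow S^0\longrightarrow S^V.
\]
The unit sphere $S(V)$ is $U(k)/U(k-1)$, so $C_k(S(V)_+\wedge Y)=C_{k-1}(Y)$. Under~\eqref{eq:thom}, the inclusion $Y\to S^V\wedge Y$ induces multiplication by the Euler class $c_k$. Applying $C_k$ to the cofibre sequence therefore gives $A_{k-1}\simeq A_k/c_k$. The product~\eqref{eq:product} is an equivalence for $Z=S^0$, and for $Z=S^V$ by~\eqref{eq:thom}. It is then an equivalence for $Z=S(V)_+$, which proves (a).

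For (b), the Thom isomorphisms identify the tower for $C_k(Y)$ with the result of applying $C_k$ to
\[
Y\longrightarrow S^V\wedge Y\longrightarrow S^V\wedge S^V\wedge Y\longrightarrow\cdots.
\]
Each of these maps is non-equivariantly null. So their telescope $T$ is weakly contractible, as is $E_+\wedge_{U(k)}T$. The limit of the tower is $C_k(T)\simeq0$.
\end{proof}

\section{Venkov's theorem and Atiyah duality}
We now carry out the induction. Let $F$ be a closed smooth $U$-manifold, embedded equivariantly in a $U$-representation $W$. Write $F^N$ for the Thom space of the normal bundle $N$, and $t\colon S^W\to F^N$ for the Pontryagin-Thom collapse onto an invariant tubular neighbourhood.

The cup product makes $C_k(F^N)$ a module over $C_k(F_+)$. Under the adjunction between restriction and coextension of scalars along $A_k\to C_k(F_+)$, the map $t^*$ corresponds to a map of $C_k(F_+)$-modules
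\[
\varphi_k\colon C_k(F^N)\longrightarrow\Hom_{A_k}\bigl(C_k(F_+),C_k(S^W)\bigr).
\]
As a map of $A_k$-modules, $\varphi_k$ is adjoint to the pairing
\begin{equation}\label{eq:pairing}
C_k(F^N)\otimes_{A_k}C_k(F_+)\xrightarrow{\ \cup\ }C_k(F^N)\xrightarrow{\ t^*\ }C_k(S^W).
\end{equation}

\begin{thm}\label{thm:induction}
For each $0\leq k\leq n$:
\begin{itemize}
\item[(a)] $\pi_*C_k(F_+)$ is a finitely generated $\pi_*A_k$-module;
\item[(b)] $\varphi_k$ is an equivalence.
\end{itemize}
\end{thm}
\begin{proof}
For $k=0$ we have $A_0\simeq R$ and $C_0(Y)\simeq\Hom(Y,R)$. Part (a) holds since $F$ is a finite complex and $R_*$ is noetherian. Atiyah duality~\cite{Atiyah} states that the composite
\[
S^W\xrightarrow{\ t\ }F^N\longrightarrow F^N\wedge F_+
\]
of $t$ with the Thom diagonal is a Spanier-Whitehead duality. (For this description of the duality map, see~\cite[III.5.1]{LMS} with the trivial group.) The pairing~\eqref{eq:pairing} which it induces on $R$-cochains is therefore perfect, and this is (b).

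Now let $k\geq1$ and assume both statements for $k-1$. The ring spectrum $A_k$ is noetherian by~\eqref{eq:chern} and Lemma~\ref{lem:series}, and it is $c_k$-complete by Lemma~\ref{lem:gysin}(b). So Lemma~\ref{lem:nakayama} applies to it.

By Lemma~\ref{lem:gysin}, the module $C_k(F_+)$ is $c_k$-complete and $C_k(F_+)/c_k\simeq C_{k-1}(F_+)$. The homotopy of the latter is finitely generated over $\pi_*A_{k-1}$, which is a quotient of $\pi_*A_k$. Lemma~\ref{lem:nakayama}(a) gives (a).

For (b), note that $A_{k-1}\simeq A_k/c_k$ is a compact $A_k$-module. So for all $A_k$-modules $M$ and $M'$, extension of scalars gives an equivalence
\begin{align*}
A_{k-1}\otimes_{A_k}\Hom_{A_k}(M,M')&\simeq\Hom_{A_k}(M,A_{k-1}\otimes_{A_k}M')\\
&\simeq\Hom_{A_{k-1}}(A_{k-1}\otimes_{A_k}M,\,A_{k-1}\otimes_{A_k}M').
\end{align*}
Restriction to $U(k-1)$ commutes with cup products and with $t^*$. By Lemma~\ref{lem:gysin}(a), extension of scalars therefore takes the pairing~\eqref{eq:pairing} for $k$ to the pairing for $k-1$. Passing to adjoints identifies $A_{k-1}\otimes_{A_k}\varphi_k$ with $\varphi_{k-1}$, which is an equivalence. Thus the cofibre $X$ of $\varphi_k$ satisfies $X/c_k\simeq0$. The source and target of $\varphi_k$ are $c_k$-complete by Lemma~\ref{lem:gysin}(b), and hence so is $X$. Lemma~\ref{lem:nakayama}(b) gives $X\simeq0$.
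\end{proof}

\section{Local Gorenstein duality for cochains}
It remains to specialize to a homogeneous space and read off the shifts.

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring spectrum such that $R_*$ is even, noetherian and of finite global dimension, with Gorenstein shift function $\nu$. Let $G$ be a compact Lie group such that $LG$ is $R$-orientable. Then $C^*(BG;R)$ is noetherian and has local Gorenstein duality. If $\m$ is a maximal ideal of $R^*(BG)$, then $\n=\m\cap R_*$ is maximal and the shift at $\m$ is
\[
\sigma(\m)=\dim G+\nu(\n)-\dim(R_*)_\n.
\]
In particular, if all maximal ideals of $R_*$ have the same height, then $\sigma(\m)=\dim G+\nu(\n)-\dim R_*$.
\end{thm}
\begin{proof}
By the Peter-Weyl theorem we can embed $G$ in some $U=U(n)$, and realize $F=U/G$ as an orbit in a $U$-representation $W$~\cite[III.4.1, III.4.6]{BtD}. Let $w=\dim W$. The normal bundle is $U\times_GN_0$, where $N_0$ is its fibre at the identity coset. The tangent space there is $LU/LG$, so as $G$-representations
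\begin{equation}\label{eq:normal}
N_0\oplus LU\cong W\oplus LG.
\end{equation}

Put $A=A_n$ and $B=C^*(BG;R)$. Then $C_n(F_+)=B$, and $C_n(F^N)=C_G(S^{N_0})$ as $B$-modules. The ring $A_*$ is regular by Lemma~\ref{lem:series}, and $B_*$ is a finitely generated $A_*$-module by Theorem~\ref{thm:induction}(a). In particular $B$ is noetherian.

The representations $W$ and $LU$ are $R$-orientable by Lemma~\ref{lem:orient}, and $LG$ is so by assumption. We obtain equivalences of $B$-modules
\begin{align*}
\Hom_A(B,A)&\simeq\Sigma^w\Hom_A(B,C_n(S^W))&&\text{by \eqref{eq:thom} for $W$}\\
&\simeq\Sigma^wC_G(S^{N_0})&&\text{by Theorem~\ref{thm:induction}(b)}\\
&\simeq\Sigma^{n^2}C_G(S^{LG})&&\text{by \eqref{eq:normal}, and \eqref{eq:thom} for $LU$ and $W$}\\
&\simeq\Sigma^{n^2-\dim G}B&&\text{by \eqref{eq:thom} for $LG$.}
\end{align*}
For every prime $\q$ of $B_*$, with preimage $\p$ in $A_*$, Proposition~\ref{prop:ascent} now gives
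\[
\Gamma_\q B_\q\simeq\Sigma^{\sigma(\q)}\I_\q,\qquad\text{where }\sigma(\q)=s(\p)-n^2+\dim G.
\]
This is local Gorenstein duality.

If $\q=\m$ is maximal, then so is $\p$, because $B_*$ is finite over $A_*$. By Lemma~\ref{lem:series}, the ideal $\n=\p\cap R_*=\m\cap R_*$ is maximal and $s(\p)=s(\n)+n^2$. Hence $\sigma(\m)=\dim G+s(\n)$, which is the stated formula by~\eqref{eq:s}.
\end{proof}

\begin{ex}
Let $G$ be as in the theorem and put $g=\dim G$. By~\eqref{eq:s}, the shift at a maximal ideal is $g-\sum_i(|x_i|+1)$, where the $x_i$ form a regular sequence generating $\n(R_*)_\n$. For a field this is $g$. For $ku$ the sequence is $p,v$ with $|v|=2$, and the shift is $g-4$. For a Lubin-Tate theory of height $h$ the sequence is $p,u_1,\ldots,u_{h-1}$, all in degree zero, and the shift is $g-h$. These are the values found in~\cite[\S 8]{PW}.
\end{ex}

\end{document}
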